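\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Creep in One Dimension at Finite Density:\\ From Rare to Typical Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study repelling Brownian particles driven by a force $f$ through a one dimensional random potential. For an arbitrary potential we prove upper and lower bounds on the steady velocity $V$ at any density $n$. For Gaussian disorder with correlator $\Delta|x|^\gamma$, $0<\gamma<2$, the bounds match at small force and give $\ln(1/V)$ with its exact constant. At every fixed density $\ln(1/V)\propto T^{-1}[f^{-\gamma}\ln(1/f)]^{1/(2-\gamma)}$. The creep exponent is thus that of typical barriers, and the zero velocity phase at $\gamma\ge1$ disappears. The single particle law of Le Doussal and Vinokur is recovered below an exponentially small density, which we determine. Above a critical density $n_c\propto f^{-\gamma/(2-\gamma)}$ creep gives way to ohmic flow.
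\end{abstract}

\maketitle

Domain walls, dislocations and vortices pinned by quenched disorder respond to a weak force by thermally activated creep, $V\sim\exp(-{\rm const}/f^\mu)$. The scaling theory obtains $\mu$ by assuming that a typical barrier controls the motion, and this assumption is one of its delicate points \cite{chauve}. It can be tested in the model of Le Doussal and Vinokur \cite{ldv}, a particle in a one dimensional Gaussian potential whose increments have variance $\Delta|x|^\gamma$. Their exact formula for the velocity, also found by Scheidl \cite{scheidl}, gives $\mu=\gamma/(1-\gamma)$ for $0<\gamma<1$. At $\gamma=1$, which is Sinai's model \cite{sinai,bcgl}, $V$ vanishes below $f_{th}=\Delta/2T$. For $\gamma>1$ it vanishes at all forces. These results are all due to rare barriers. Typical barriers would give $\mu_{typ}=\gamma/(2-\gamma)$, a value reached in Ref.~\cite{ldv} only by removing the tails of the barrier distribution.

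Later studies of a single particle have treated non-Gaussian disorder \cite{gorokhov}, two and infinitely many dimensions \cite{monthus,horner}, and optimal barrier shapes \cite{valov}. Actual systems contain many particles, and these can fill the traps. Trap saturation was invoked by Ramaswamy and Barma for hard core particles on random networks \cite{barma}, and the filling of lakes underlies the Narayan--Fisher theory of flow near threshold \cite{narayan}. In one dimension with random force disorder, however, the usual exclusion and zero range processes carry a current which vanishes with the size of the system \cite{juhasz}. For Langevin particles with a pair repulsion there is no known closed form for the driven steady state, and even periodic potentials are studied by simulations and closure approximations \cite{lips}.

In this Letter we find the creep law of such a gas, with no closure approximation. The disorder is that of Ref.~\cite{ldv}: a centred Gaussian potential with stationary increments and a spectral density cut off at large wave number, so that it is smooth, with
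\begin{equation}
\overline{(U(x+z)-U(x))^2}\simeq\Delta|z|^\gamma\quad(z\to\infty),\qquad 0<\gamma<2 .
\end{equation}
Here $\simeq$ means that the ratio tends to one. The pair potential $\phi\ge0$ is even, with $\phi(0)>0$. It is $C^2$ on $[0,\infty)$ and decays exponentially together with two derivatives. We assume that for some length $a$
\begin{equation}\label{convex}
\phi''(x)\ge\phi(x)/a^2\qquad(x>0).
\end{equation}
Examples are the London interaction $e^{-|x|/a}$ between vortex sheets and the finite range potential $(1-|x|)_+^3$. We put $\hat\phi=\int\phi$ and $\kappa=2a^2|\phi'(0^+)|$.

A typical barrier has a height $\epsilon$ and a length $\ell$. Filling it takes a density of order $n_f$, where
\begin{equation}
\epsilon=(\Delta/f^\gamma)^{1/(2-\gamma)},\qquad \ell=\epsilon/f,\qquad n_f=\epsilon/\hat\phi .
\end{equation}
Let $B$ be the fractional Brownian motion with increments of variance $|\zeta-\zeta'|^\gamma$, and define
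\begin{equation}
{\cal B}=\sup_{\zeta\ge0}\,[B(\zeta)-\zeta],\qquad
I(y)=c_\gamma y^{2-\gamma},\qquad c_\gamma=\frac{2}{\gamma^\gamma(2-\gamma)^{2-\gamma}} .
\end{equation}
We let $f\to0$ at fixed $T$, disorder and $\phi$, allowing $n$ to depend on $f$. There are two regimes. If $\lambda=\ln(n_f/n)$ tends to infinity, no faster than some power of $1/f$, we prove that
\begin{equation}\label{dilute}
\ln\frac1V\simeq F\equiv\max_{y\ge0,\ I(y)\le\lambda}\Big[\frac{\epsilon y}{T}-I(y)\Big].
\end{equation}
This includes every fixed density. If instead $n/n_f\to\rho\in(0,\infty)$, we prove that
\begin{equation}\label{dense}
\frac T\epsilon\ln\frac1V\to\beta(\rho)\equiv\min\{y\ge0:\ \overline{({\cal B}-y)_+}\le\rho\}.
\end{equation}
The velocity is defined on a ring of length $L$, with $L\to\infty$ taken before $f\to0$. We do not show that $V$ converges as $L\to\infty$. Rather, for almost every sample, all its limit points lie between two nonrandom functions which obey (\ref{dilute}) and (\ref{dense}).

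We first derive a formula and three bounds for an arbitrary potential. We then evaluate the bounds for Gaussian disorder and discuss the resulting regimes.

Consider $N=nL$ particles on a ring of length $L\ge a$,
\begin{equation}\label{langevin}
\frac{dx_i}{dt}=-W'(x_i)-\sum_{j\ne i}\phi'(x_i-x_j)+\eta_i(t),
\qquad\langle\eta_i(t)\eta_j(t')\rangle=2T\delta_{ij}\delta(t-t').
\end{equation}
Here $W=U-fx$, with $f>0$ and $U$ any smooth periodic function. On the ring $\phi$ stands for the periodized potential, whose maximum $\phi_0$ is bounded uniformly in $L$. The positions are followed on the whole line, and the total energy is ${\cal E}=\sum_iW(x_i)+\sum_{i<j}\phi(x_i-x_j)$. We write
\[
\Phi(x)=\sum_j\phi(x-x_j),\qquad\Phi_i(x)=\Phi(x)-\phi(x-x_i),\qquad E_i=W+\Phi_i ,
\]
so that $E_i$ is the landscape seen by particle $i$ when the others are frozen.

The forces are bounded. There is therefore a unique periodic steady state $P$, which is positive and Lipschitz, and it is approached exponentially fast. We denote averages over it by $\langle\cdot\rangle_P$ and averages along the ring by $\langle\cdot\rangle_x$. Its currents are $j_i=Pv_i$, with
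\[
v_i=-T\partial_i\ln h,\qquad h=Pe^{{\cal E}/T},\qquad V=\langle v_i\rangle_P .
\]
Let ${\bf x}'=(x_2,\dots,x_N)$. Since the current is divergence free,
\begin{equation}\label{flux}
\int d{\bf x}'\,j_1(z,{\bf x}')=\frac VL\quad\mbox{for all }z,\qquad\sum_i\langle v_i^2\rangle_P=fNV .
\end{equation}
The second relation is the usual entropy balance. It follows on integrating $j\cdot\nabla(T\ln h+f\sum_i x_i)$, the function in parentheses being periodic. It implies $0\le V\le f$.

{\it Monotonicity}: We need a form of Middleton's no passing rule \cite{middleton}. Sort the points $x_i+kL$ into a sequence $y_k$ with $y_{k+N}=y_k+L$, labelled so that $y_1+\dots+y_N=\sum_i x_i$. Each $y_k$ is a nondecreasing function of each $x_i$. The energy is unchanged by the sorting, so $y(t)$ obeys (\ref{langevin}) in the convex domain $y_1\le\dots\le y_N\le y_1+L$, with normal reflection at its walls. In this domain the drift is Lipschitz, and solutions exist and are pathwise unique \cite{tanaka}.

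Take two solutions $y,\tilde y$ with the same noise, and let $D=y-\tilde y$ and $S=\sum_{k=1}^N(D_k)_+^2$. The off-diagonal derivatives of the drift are $\phi''\ge0$, so the drift contributes at most ${\rm const}\times S$ to $dS/dt$. A reflection of $y$ at $y_k=y_{k+1}$ contributes in proportion to $(D_{k+1})_+-(D_k)_+$, which is nonpositive because $\tilde y_k\le\tilde y_{k+1}$. Reflections of $\tilde y$ also contribute nonpositively, for the same reason. Thus $S=0$ is preserved, and ordered solutions stay ordered. It follows that if $G$ is a monotone function of $\sum_i x_i$, the mean of $G$ at time $t$ is monotone, in the same sense, in each initial position.

We use this twice. First take $G=\sum_i x_i$. Its mean at time $t$, minus $NVt$, converges to a function $\chi$ of the initial positions. If ${\cal L}$ is the generator of (\ref{langevin}), then
\begin{equation}\label{chi}
{\cal L}\chi=NV,\qquad\chi-\sum_ix_i\ \mbox{is periodic},\qquad\partial_i\chi\ge0 .
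\end{equation}
Next take $G=\exp(-f\sum_i x_i/T)$. If $P_t$ solves the Fokker--Planck equation, then $P_te^{{\cal E}/T}$ solves the backward equation. Starting from the periodic density $P_0\propto Ge^{-{\cal E}/T}$ and letting $t\to\infty$, we find that $h$ is nonincreasing in each coordinate. Hence $j_i\ge0$ {\it in every configuration}.

Since $h\to0$ as $x_1\to\infty$, integration of $\partial_1h$ gives
\begin{equation}\label{pstat}
P(x,{\bf x}')=\frac1T\int_x^\infty dz\;e^{[E_1(z)-E_1(x)]/T}\,j_1(z,{\bf x}') .
\end{equation}
By (\ref{flux}), $(L/V)j_1(z,{\bf x}')$ is a probability density for the other particles. Denoting its average by $[\,\cdot\,]_z$ and normalizing $P$, we obtain
\begin{equation}\label{exact}
\frac1V=\frac1T\int_0^\infty dz\,e^{-fz/T}\Big\langle e^{[U(x+z)-U(x)]/T}\,\big[e^{[\Phi_1(x+z)-\Phi_1(x)]/T}\big]_{x+z}\Big\rangle_x .
\end{equation}
Without interactions this is the formula of Refs.~\cite{ldv,scheidl},
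\begin{equation}\label{tau}
\frac1V=\langle\tau\rangle_x,\qquad\tau(x)=\frac1T\int_0^\infty dz\;e^{[W(x+z)-W(x)]/T}.
\end{equation}
With interactions the average in (\ref{exact}) is not explicit, and we turn to bounds.

{\it Upper bound on the velocity}: The waiting times in (\ref{tau}) can be used up to a cutoff set by the density. For any $\tau_0>0$,
\begin{equation}\label{upper}
T\langle\ln_+(\tau/\tau_0)\rangle_x\ge n\hat\phi\quad\Longrightarrow\quad\frac1V\ge\langle\min(\tau,\tau_0)\rangle_x .
\end{equation}

To prove it, consider the trial density
\[
\tilde P_N=Z_N^{-1}\prod_i\tau(x_i)\prod_{i<j}e^{-\phi(x_i-x_j)/T}.
\]
Because $T\tau'+W'\tau=-1$, its current under the dynamics (\ref{langevin}) is $\tilde j_i=\tilde P_N/\tau(x_i)$. As $\phi\ge0$, we have
\[
\tilde j_1=\frac{Z_{N-1}}{Z_N}\tilde P_{N-1}({\bf x}')\,e^{-\Phi_1(x_1)/T}\le\frac{Z_{N-1}}{Z_N}\tilde P_{N-1}({\bf x}') .
\]
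The last expression does not depend on $x_1$. By (\ref{chi}), $\partial_1\chi$ is nonnegative and integrates to $L$ over one period. Therefore
\begin{equation}\label{fugacity}
NV=\int\tilde P_N\,{\cal L}\chi=\sum_i\int\tilde j_i\,\partial_i\chi\le NL\,\frac{Z_{N-1}}{Z_N}.
\end{equation}
The ratio $Z_N/LZ_{N-1}$ is the average of $\langle\tau e^{-\Phi_1/T}\rangle_x$ over $\tilde P_{N-1}$. From $e^r\ge1+r$ and $\Phi_1\ge0$ one has, separately for $\tau\ge\tau_0$ and $\tau<\tau_0$,
\[
\tau e^{-\Phi_1/T}\ge\min(\tau,\tau_0)+\tau_0\big[\ln_+(\tau/\tau_0)-\Phi_1/T\big].
\]
In every configuration $\langle\Phi_1\rangle_x\le n\hat\phi$, and (\ref{upper}) follows.

{\it Lower bound on the velocity}: Fix $0<g\le f/2$ and put $\check W=W-a^2W''$. Define the depth of the trap at $x$ by
\begin{equation}\label{sigma}
\sigma(x)=\sup_{z\ge0}\,[\check W(x+z)-\check W(x)+2gz]\ge0 .
\end{equation}
We show that for every $s\ge0$
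\begin{equation}\label{lower}
V\ge\frac{\hat\phi g^2}{\kappa f}\,e^{-(s+3\phi_0)/T}\Big[1-\frac{\langle(\sigma-s)_+\rangle_x}{n\hat\phi}\Big].
\end{equation}
Thus the barrier is at most $s$ as soon as there are more particles than are needed to fill all traps to within $s$ of their rims.

Let $k(x)=e^{-|x|/a}/2a$, the Green function of $1-a^2\partial^2$. Put
\[
A=k*(\check W+\sigma)=W+k*\sigma,\qquad b_s=k*(\sigma-s)_+ .
\]
By (\ref{sigma}), $\check W+\sigma$ decreases with slope at least $2g$. Hence
\begin{equation}\label{A}
A(x+z)\le A(x)-2gz\quad(z\ge0),\qquad A-s\le W+b_s\le A .
\end{equation}
For a given configuration we define the overfilling $w$ and an associated force $p>0$ by
\begin{equation}
w=(\Phi-b_s)_+,\qquad\frac1{p(x)}=\frac1T\int_0^\infty dz\;e^{[w(x+z)-w(x)-gz]/T}.
\end{equation}

The first step is a Hardy inequality, which shows that particles in overfilled regions dissipate. Freeze all particles but $i$, and set
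\[
w_i=(\Phi_i-b_s)_+,\qquad R(x)=\int_x^\infty e^{(A+w_i)/T},\qquad\theta=Te^{E_i/T}/R .
\]
The function $\theta$ is periodic, and $E_i\le A+w_i$ by (\ref{A}). Evaluating at $x_i$ and integrating by parts,
\[
\langle v_i^2\rangle_P\ge\langle2\theta v_i-\theta^2\rangle_P
=\langle2T\theta'-2E_i'\theta-\theta^2\rangle_P
\ge\big\langle(TR'/R)^2\,e^{(E_i-A-w_i)/T}\big\rangle_P .
\]
Since $w-\phi_0\le w_i\le w$, Eq.~(\ref{A}) gives $T|R'|/R\ge e^{-\phi_0/T}p$. It also gives $E_i-A-w_i\ge-s-\phi_0$ wherever $w>0$. Summing over $i$ and using (\ref{flux}),
\begin{equation}\label{hardy}
\Big\langle\sum_{i:\,w(x_i)>0}p(x_i)^2\Big\rangle_P\le e^{(s+3\phi_0)/T}fNV .
\end{equation}

The second step turns this sum into an integral. By (\ref{convex}), $\Phi-a^2\Phi''\le\kappa\sum_i\delta(x-x_i)$, while $b_s-a^2b_s''\ge0$. We now apply Kato's inequality, that is, we approximate the positive part by smooth convex functions vanishing on the negative axis. This yields
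\[
w-a^2w''\le\kappa\sum_{i:\,w(x_i)>0}\delta(x-x_i).
\]
Multiply by $p^2$ and integrate over the ring. The definition of $p$ gives $w'=Tp'/p+g-p$, so $\int(p^2)'w'=2T\int p'^2$, and
\begin{equation}\label{kato}
\int\big(wp^2+2Ta^2p'^2\big)\le\kappa\sum_{i:\,w(x_i)>0}p(x_i)^2 .
\end{equation}

The last step removes $p$. Let
\begin{equation}\label{u}
u(x)=w-T\ln\frac pg=T\ln\Big[\frac gT\int_0^\infty dz\,e^{[w(x+z)-gz]/T}\Big]\ge0 .
\end{equation}
It is periodic and $u'=g-p$, so $\int(p-g)=\int u(p-g)=0$. Consequently
\[
\int w(p-g)=T\int(p-g)\ln\frac pg\ge0,\qquad
\int wp-g\int u=T\int p\ln\frac pg\ge0 .
\]
The first relation and Schwarz's inequality give $g\int wp\le\int wp^2$. Hence
\begin{equation}\label{wu}
g^2\int w\le\int wp^2,\qquad g^2\int u\le\int wp^2 .
\end{equation}
Finally $N\hat\phi=\int\Phi\le\int(\sigma-s)_++\int w$. Averaging over $P$ and using (\ref{hardy}), (\ref{kato}) and (\ref{wu}) proves (\ref{lower}).

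{\it Very low density}: The bound (\ref{lower}) does not use the fact that deep traps are rare, which matters when $n$ is exponentially small. There we use the positivity of the currents. Fix $0<\delta<1$ and write $b=k*\sigma=A-W$. For all sufficiently small $g\le f/2$ and all $s\ge0$ we show that
\begin{equation}\label{lower2}
n\le C\,\langle b\,{\bf 1}_{b>se^{-\delta}}\rangle_x+C\,nV\Big[\frac{\langle e^{b/T}\,{\bf 1}_{b\le s}\rangle_x}{g}+\frac{(1+s)f}{g^3}\Big].
\end{equation}
The constants $C$, and the allowed range of $g$, depend only on $T$, $\phi$ and $\delta$.

In this proof $w$, $p$ and $u$ are built from $b_0=b$. Equations (\ref{hardy})--(\ref{wu}) then give
\begin{equation}\label{apriori}
\Big\langle\int\big(wp^2+p'^2+g^2w+g^2u\big)\Big\rangle_P\le CfNV .
\end{equation}
Call a point $x$ good if $u(x)\le T$ and $p(x+z)\le3g\,e^{gz/2T}$ for all $z\ge0$. Suppose particle 1 is at a good point $x$. From (\ref{A}), (\ref{u}) and $u'\le g$,
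\[
E_1(x+z)-E_1(x)\le A(x+z)+w(x+z)-W(x)\le b(x)+T\ln(3e)-gz/2 .
\]
Insert this in (\ref{pstat}), and use $j_1\ge0$ and (\ref{flux}). The mean density of particles at $x$, counted only when $x$ is good, is then at most $6e\,nVe^{b(x)/T}/g$.

To count the other particles, cut the ring into equal cells of length between $d/2$ and $d$, where $d\le\delta a$ is fixed and $\phi(d)>0$. Each particle in a cell contributes at least $\phi(d)$ to $\Phi$ throughout that cell. A cell thus holds at most $C\int_{\rm cell}(b+w)$ particles. Call it bad if it contains a point which is not good. This can happen in two ways.

If $u>T$ at some point of a cell, then $u\ge T/2$ on the whole preceding cell, since $u'\le g$. There are at most $C\int u$ such cells.

Otherwise the cell is spoiled by some cell, possibly itself, on which $M=\max p/g>3$. The latter spoils at most $Cg^{-1}\ln M$ cells. By the Sobolev inequality on a cell,
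\[
\ln M\le C(M-2)^2\le\frac C{g^2}\int_{\rm cell}\big[(p-2g)_+^2+p'^2\big]\le\frac C{g^2}\int_{\rm cell}(wp^2+p'^2),
\]
where we used that $w\ge T\ln2$ when $p\ge2g$, by (\ref{u}). Thus (\ref{apriori}) bounds the mean number of bad cells by $CfNV/g^3$.

Since $|b'|\le b/a$, a cell in which $b$ exceeds $s$ somewhere has $b>se^{-\delta}$ everywhere. These cells give the first term of (\ref{lower2}). Among the remaining cells, those which are not bad give the second term. The bad ones, together with all contributions of $\int w$, give the third. This proves (\ref{lower2}).

We now specialize to Gaussian disorder and take $g=\delta f$ with $\delta$ small. The ring is formed by repeating the force on $[0,L]$, with a smooth interpolation over a unit interval at the seam. This changes the mean tilt by $o(1)$ as $L\to\infty$.

The seam does not affect the averages that we need. By Gaussian tail bounds and the Borel--Cantelli lemma, almost surely for large $L$, all increments of $U-a^2U''$ over distances $z\le L$ on the ring are at most $C(1+z)^{\gamma/2}\ln L$. The supremum in (\ref{sigma}) is attained within one period, and hence within a distance which is a power of $\ln L$. So $\sigma$ is bounded by a power of $\ln L$, and it feels the seam only within such a distance. A stationary Gaussian force with a spectral density is ergodic. Therefore $\limsup_L\langle(\sigma-s)_+\rangle_x\le\overline{(\sigma-s)_+}$. Likewise, truncating the integral in (\ref{tau}) shows that the averages of $\ln_+(\tau/\tau_0)$ and ${\bf 1}_{\tau>\tau_0}$ are asymptotically at least their disorder averages on the line.

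{\it Barrier statistics}: The function $I$ is the known tail exponent of ${\cal B}$ \cite{duffield}. We need it uniformly in $f$, so we give the argument. For $r\ge1$ let $X_r(\zeta)$ be the increment of $U-a^2U''$ over $[0,r\zeta]$, divided by $(\Delta r^\gamma)^{1/2}$. Since $\epsilon^2=\Delta\ell^\gamma$,
\[
\sigma(0)/\epsilon=\sup_{\zeta\ge0}\,[X_\ell(\zeta)-(1-2\delta)\zeta].
\]
The increments of $X_r$ have variance at most $C|\zeta-\zeta'|^\gamma$, and this variance tends to $|\zeta-\zeta'|^\gamma$ as $r\to\infty$. Hence $X_r\to B$ in law, locally uniformly. Dudley's bound \cite{adler} gives $\overline{\sup_{[0,Z]}|X_r|}\le CZ^{\gamma/2}$.

The event $\sigma(0)>\epsilon y$ is the event
\[
\sup_{\zeta\ge0}\frac{X_{y\ell}(\zeta)}{1+(1-2\delta)\zeta}>y^{1-\gamma/2}.
\]
Summing Dudley's bound over dyadic intervals shows that this supremum has bounded mean. The maximal variance $v$ of the process tends to $(1-2\delta)^{-\gamma}/2c_\gamma$. By the Borell--TIS inequality \cite{adler}, the supremum exceeds its mean by $q$ with probability at most $e^{-q^2/2v}$. Integrating this tail, we find a constant $y_\delta$ such that, for all small $f$,
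\begin{equation}\label{tail}
\overline{(\sigma/\epsilon-y)_+}\le e^{-(1-6\delta)I(y)}\qquad(y\ge y_\delta).
\end{equation}
The dyadic bound also shows that large $\zeta$ contribute to $\sigma$ with uniformly small probability. With the uniform integrability given by (\ref{tail}), this yields
\begin{equation}\label{scal1}
\lim_{\delta\to0}\lim_{f\to0}\overline{(\sigma/\epsilon-y)_+}=\overline{({\cal B}-y)_+}.
\end{equation}

For the waiting time, Jensen's inequality gives
\[
T\ln(T\tau(0))\ge\int_{z_0}^{z_0+1}[U(z)-U(0)-fz]\,dz .
\]
The right side is Gaussian, with mean $-f(z_0+1/2)$ and variance $\simeq\Delta z_0^\gamma$. Choosing $z_0=\gamma y\ell/(2-\gamma)$, we get for $f\to0$ and $y\to\infty$
\begin{equation}\label{tail2}
{\rm Prob}(T\ln\tau>\epsilon y)\ge e^{-(1+o(1))I(y)}.
\end{equation}
At fixed $y$, realize the convergence of the rescaled $U$ to $B$ almost surely, by Skorokhod's theorem. Restricting (\ref{tau}) to a neighbourhood of the maximum of $B(\zeta)-\zeta$ gives $\liminf(T/\epsilon)\ln\tau\ge{\cal B}$. By Fatou's lemma,
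\begin{equation}\label{scal2}
\liminf_{f\to0}\overline{\big((T/\epsilon)\ln\tau-y\big)_+}\ge\overline{({\cal B}-y)_+},\qquad
\liminf_{f\to0}{\rm Prob}(T\ln\tau>\epsilon y)>0 .
\end{equation}

{\it Matching the bounds}: Suppose first that $n/n_f\to\rho$. The function $\overline{({\cal B}-y)_+}$ is continuous and strictly decreasing. For $y>\beta(\rho)$ take $s=\epsilon y$ in (\ref{lower}). By (\ref{scal1}), if $\delta$ is small the bracket stays bounded away from zero, so $V\ge{\rm const}\,fe^{-\epsilon y/T}$. For $0<y<\beta(\rho)$ take $\tau_0=e^{\epsilon y/T}$ in (\ref{upper}). By (\ref{scal2}) its hypothesis holds, and $1/V\ge{\rm const}\,e^{\epsilon y/T}$. When $\beta(\rho)=0$ the bound $V\le f$ suffices. This proves (\ref{dense}).

Suppose now that $\lambda\to\infty$. Let $I(y_\lambda)=\lambda$, and let $y_0$ be the maximizer in (\ref{dilute}). For $\gamma\ge1$ and small $f$, $y_0=y_\lambda$ and $I(y_0)\le c_\gamma y_0$. For $\gamma<1$, $y_0=\min(y_\lambda,y_*)$ with $I'(y_*)=\epsilon/T$, and $I(y_0)\le\epsilon y_0/(2-\gamma)T$. In both cases $y_0\to\infty$, and $\epsilon y_0/T$ and $I(y_0)$ are $O(F)$. In particular $\epsilon/T$ and $\ln(1/f)$ are $o(F)$.

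Take $T\ln\tau_0=(1-2\delta)\epsilon y_0$. By (\ref{tail2}), $T\ln\tau$ exceeds $(1-\delta)\epsilon y_0$ with probability at least $e^{-I(y_0)}\ge e^{-\lambda}$. Therefore
\[
T\,\overline{\ln_+(\tau/\tau_0)}\ge\delta\epsilon y_0e^{-\lambda}=\delta y_0\,n\hat\phi>n\hat\phi .
\]
Equation (\ref{upper}) gives $1/V\ge\tau_0e^{-I(y_0)}$, that is $\ln(1/V)\ge(1-O(\delta))F$.

For the opposite inequality we use (\ref{lower2}). Let $Q(y)=\langle(\sigma/\epsilon-y)_+\rangle_x$, which obeys (\ref{tail}) in the limit $L\to\infty$. By Jensen's inequality $\langle(b/\epsilon-y)_+\rangle_x\le Q(y)$, so
\[
\langle{\bf 1}_{b>\epsilon(y+1)}\rangle_x\le Q(y),\qquad\langle b\,{\bf 1}_{b>\epsilon(y+1)}\rangle_x\le\epsilon(y+1)Q(y).
\]
Choose $s=e^\delta\epsilon(y_1+1)$ with $(1-7\delta)I(y_1)=\lambda$. The first term of (\ref{lower2}) is at most $Cn\hat\phi\,(y_1+1)e^{-\delta I(y_1)}$, which is less than $n/2$ for small $f$. In the second term, divide the range of $b$ into intervals of length $\epsilon$. Since $s$ is bounded by a power of $1/f$, we obtain
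\[
\ln\frac1V\le\max_{0\le y\le s/\epsilon}\Big[\frac{\epsilon y}T-(1-6\delta)I(y)\Big]+O(\epsilon/T)+O(\ln(1/f)).
\]
Here $s/\epsilon=(1+O(\delta))y_\lambda$, so the maximum is attained at $(1+O(\delta))y_0$ and equals $(1+O(\delta))F$. Letting $\delta\to0$ proves (\ref{dilute}).

Several regimes of motion follow from these results.

{\it Sinai's case $\gamma=1$}: Here $I(y)=2y$, and ${\cal B}$ is exponentially distributed with mean $1/2$. Put $n_c=\Delta/2f\hat\phi$. When $n/n_c$ stays below a constant smaller than one, (\ref{dilute}) and (\ref{dense}) combine into
\begin{equation}
\ln\frac1V\simeq\frac{f_{th}}f\,\ln\frac{n_c}n .
\end{equation}
A single particle has zero velocity for all $f<f_{th}$. An arbitrarily small density of repelling particles replaces this pinned phase by creep with $\mu=1$. More generally, for every $0<\gamma<2$ and all $f,n>0$, Eq.~(\ref{lower}) with $s$ large shows that $V>0$.

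{\it Creep motion}: At fixed density $\lambda\simeq\mu_{typ}\ln(1/f)$, and (\ref{dilute}) becomes, for all $0<\gamma<2$,
\begin{equation}\label{creep}
\ln\frac1V\simeq\frac1T\left[\frac{\gamma^{1+\gamma}(2-\gamma)^{1-\gamma}}2\,\frac{\Delta\ln(1/f)}{f^\gamma}\right]^{1/(2-\gamma)} .
\end{equation}
The amplitude does not depend on the density or on the interaction. The temperature enters in the Arrhenius form $1/T$, whereas for one particle it enters as $T^{-(2-\gamma)/(1-\gamma)}$. The logarithm appears because a trap of depth $\epsilon$ holds a density of order $\epsilon/\hat\phi$. The particles therefore saturate only a fraction of the traps, and this fraction is a power of $f$.

For $\gamma<1$ the whole crossover to a single particle is explicit. With $f_c=T(\Delta/2T^2)^{1/\gamma}$, one has $\lambda_*\equiv I(y_*)=(\gamma f_c/f)^{\gamma/(1-\gamma)}$, and
\begin{equation}\label{cross}
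\ln\frac1V\simeq\lambda_*\big[(2-\gamma)\,q^{1/(2-\gamma)}-q\big],\qquad q=\min(1,\lambda/\lambda_*).
\end{equation}
For $q=1$ this is $(1-\gamma)(\gamma f_c/f)^{\gamma/(1-\gamma)}$, the creep law of Ref.~\cite{ldv} with its constant. To leading exponential order, that law holds below the density $e^{-\lambda_*}$ and fails above it. This is the density of the traps which dominate the single particle average (\ref{tau}).

{\it Ohmic flow}: The barrier $\beta(\rho)$ is positive for $\rho<\overline{\cal B}$ and vanishes continuously at $\rho=\overline{\cal B}$. For $\rho>\overline{\cal B}$ we may take $s=0$ in (\ref{lower}), which gives
\begin{equation}
c(\rho)\,f\le V\le f,\qquad c(\rho)>0 .
\end{equation}
Hence, as $f\to0$, the line $n_c=\overline{\cal B}\,\epsilon/\hat\phi$ separates activated motion from flow with a mobility of order one. On this line the particles just suffice to fill every trap to its rim.

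To summarize, we have obtained the creep law of an interacting gas in a correlated random potential, from the single particle limit up to the onset of ohmic flow. Ref.~\cite{ldv} suggested that parallel paths might cut off the tails of the barrier distribution. We find that repulsion does so already in one dimension, with the Gaussian tails left intact: the deepest traps are filled by a small number of particles, and the others cross them. The results concern the leading behaviour of $\ln V$ in the steady state, for bounded convex repulsion. The prefactors, the critical case $\gamma=0$ and the interacting gas in higher dimensions are not settled here.

\end{document}
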